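\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\evol}{\operatorname{evol}}
\newcommand{\Evol}{\operatorname{Evol}}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{Lie's Third Theorem for Asymptotic Estimate\\ Lie Algebras on Power Series Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which asymptotic estimate Lie algebras modeled over a stable power series space are Lie algebras of regular Lie groups in Milnor's sense. These model spaces include the space $s$, and the spaces of holomorphic functions on $\CC^d$ and on a polydisc. There are exactly two conditions: the Banach completions must eventually be enlargeable, and the intersection of the resulting Banach Lie groups must be locally contractible. The main step is a solution to Hilbert's fifth problem for such intersections. Local contractibility alone yields a regular Lie group structure, although the exponential map is in general not a chart, and no tame estimates are assumed. We also show that every asymptotic estimate Lie algebra is locally multiplicatively convex.
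\end{abstract}

\tableofcontents

\section{Introduction}
We prove a version of Lie's third theorem for asymptotic estimate Lie algebras. Hanusch proposed to look for such a theorem in \cite[Sect.~5]{LAX}, where he solved the Lax equation for these algebras and set up the path group of Duistermaat and Kolk \cite{DK}. The difficulty that remains is to construct a chart. The Baker-Campbell-Dynkin-Hausdorff (BCDH) series converges w.r.t.\ each seminorm, but only on a neighbourhood that depends on the seminorm.

To state the results, we need the following notions. All Lie algebras are real, and Lie groups are understood as in \cite{MIL,GN}.
\begin{itemize}
\item A locally convex Lie algebra $\g$ is \emph{asymptotic estimate} if each continuous seminorm $\mathsf v$ is dominated by a continuous seminorm $\mathsf w$ with
\[
\mathsf v([x_1,[x_2,\dots,[x_{k-1},x_k]\dots]])\le \mathsf w(x_1)\cdots\mathsf w(x_k)\qquad\forall\,k\ge2,\ x_1,\dots,x_k\in\g.
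\]
\item For $0<\alpha_1\le\alpha_2\le\dots\to\infty$, let $E_r$ be the Hilbert space of sequences with $\sum_jx_j^2\e^{2r\alpha_j}<\infty$. The \emph{power series space} $\Lambda_R(\alpha)=\bigcap_{r<R}E_r$ is of finite type for $R=0$, and of infinite type for $R=\infty$. It is \emph{stable} if $\alpha_{2j}\le\kappa\alpha_j$ holds for some $\kappa\ge2$ and all $j$. Examples are $s\cong C^\infty(M)$ for compact $M$ of positive dimension, $\OO(\CC^d)$, and $\OO(\mathbb D^d)$.
\item A \emph{scale} of $\g$ is a chain $\g_1\supseteq\g_2\supseteq\dots$ of Banach Lie algebras with compact inclusion homomorphisms and projective limit $\g$, such that $\g$ is dense in each $\g_n$. Every asymptotic estimate Lie algebra on a power series space has a scale (Lemma~\ref{scale}).
\item If $\g_m$ is \emph{enlargeable} (the Lie algebra of a Banach Lie group), let $G_m$ be the corresponding $1$-connected group, and let $G_n\subseteq G_m$ be the integral subgroup of $\g_n$ for $n>m$. We equip $\Gamma_m:=\bigcap_{n\ge m}G_n$ with the projective limit topology.
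\item A topological group is \emph{locally contractible} if some identity neighbourhood is contractible within the group.
\end{itemize}

\begin{theorem}\label{lie3}
Let $\g$ be an asymptotic estimate Lie algebra whose underlying space is isomorphic to a stable power series space, and fix any scale of $\g$. The following are equivalent:
\begin{itemize}
\item[\rm a)] $\g$ is the Lie algebra of a regular Lie group.
\item[\rm b)] For some $m$, $\g_m$ is enlargeable and $\Gamma_m$ is locally contractible.
\item[\rm c)] The same holds for all sufficiently large $m$.
\end{itemize}
In this case, the $1$-connected regular Lie group of $\g$ is $\Gamma_m$ for all sufficiently large $m$.
\end{theorem}

\noindent No relation between the bracket and the basis of the power series space is assumed. The existence statement comes from the following theorem.

\begin{theorem}\label{hilbert}
Let $G_1\supseteq G_2\supseteq\dots$ be connected Banach Lie groups with smooth inclusions. Assume that their Lie algebras form a scale of $\g$, where $\g$ is isomorphic to a stable power series space. Then, the topological group $G=\bigcap_nG_n$ carries a Lie group structure if and only if it is locally contractible. This structure can be chosen such that $G$ is $C^0$-regular with Lie algebra $\g$, and such that a map into $G$ is smooth precisely if it is smooth into each $G_n$.
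\end{theorem}

\noindent The closest earlier results are the following:
\begin{itemize}
\item For Banach Lie algebras, the only obstruction is the period group of van Est and Korthagen \cite{EK}. The extension of this theory in \cite{GN} concerns locally exponential Lie algebras, for which a local group is part of the hypothesis.
\item Hofmann and Neeb \cite{HN} showed that a projective limit of \emph{finite-dimensional} Lie groups is a Lie group if and only if it is locally contractible. This is the model for Theorem~\ref{hilbert}. Their proof rests on the Levi decomposition, which has no counterpart here.
\item Neeb and Wagemann \cite{NW} treated particular limits of infinite-dimensional groups, such as $\OO(M,K)$ for a complex curve $M$ with finitely generated fundamental group. Their charts come from the logarithmic derivative on $M$.
\item The general constructions for projective limits in \cite{OM,GS,SH} presuppose charts whose domains remain open in the limit. To produce such a chart is the problem solved here.
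\end{itemize}
Local contractibility is automatic if the homotopy type of the $G_n$ stabilizes (Corollary~\ref{stable}). For instance, the unit group of the holomorphic quantum torus is a regular Lie group, although it is neither open in the algebra nor locally exponential. In general, the condition does not follow from enlargeability (Example~\ref{counter}). The implication a)$\,\Rightarrow\,$c) holds for every Lie algebra with a scale. We do not prove an existence statement for other model spaces, e.g., for those without a continuous norm.

The chart is obtained as a limit of maps $b^{-1}\circ\log\circ\,a$. Here, $a$ is a diffeomorphism that pulls more and more of the group into the shrinking domains of the logarithm. The diffeomorphism $b$ compensates for this on the Lie algebra, up to a small error in all derivatives. Limits of this kind, and the approximation of homotopies by ambient motions, are familiar from infinite-dimensional topology \cite{BP}; the topological counterpart to Theorem~\ref{hilbert} is \cite{DT}. The construction of $b$ adapts the device of computing a map and uncomputing its argument in spare coordinates, known as Klee's trick \cite{BP} and from reversible computation \cite{BEN}.

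Sect.~\ref{prelim} collects conventions and constructs scales. Sect.~\ref{results} provides the two kinds of diffeomorphisms, with one technical case deferred to the appendix. Theorem~\ref{hilbert} is proven in Sect.~\ref{chart}, and Theorem~\ref{lie3} in Sect.~\ref{third}.

\section{Preliminaries}\label{prelim}
\subsection{Conventions}
For a Lie algebra-valued curve $\phi$ on $[0,1]$, $\Evol(\phi)$ denotes the curve that starts at $e$ and has right logarithmic derivative $\phi$. Its endpoint is the product integral $\evol(\phi)$. A Lie group is \emph{$C^k$-regular} if $\evol$ is defined and smooth on the space of $C^k$-curves, and \emph{regular} if this holds for $k=\infty$. Banach Lie groups are $C^0$-regular.

We refer to $\g_n$ and $G_n$ as \emph{level} $n$. Two facts are used throughout:
\begin{itemize}
\item On a set that is compact at level $n$, the topologies of all levels $m\le n$ coincide.
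\item If a map between Banach spaces is smooth near a compact set, then each of its derivatives is bounded and Lipschitz on a uniform neighbourhood of this set.
\end{itemize}
The next lemma replaces smooth bump functions.

\begin{lemma}\label{select}
Let $C$ be a compact subset of a Banach Lie group. For $x\in C$, let $A(x)$ be a non-empty convex subset of a fixed vector space, such that $\{x\in C\mid w\in A(x)\}$ is open in $C$ for each $w$. Then, there is a finite convex combination $F=\sum_i\lambda_iw_i$, with $w_i\in\bigcup_xA(x)$ and $\lambda_i$ smooth near $C$, such that $F(x)\in A(x)$ for all $x\in C$.
\end{lemma}
\begin{proof}
Given $x\in C$, fix $w\in A(x)$ and a small closed coordinate ball $B$ around $x$ with $w\in A(y)$ for $y\in B\cap C$. By compactness, finitely many continuous functionals fulfill $\sum_k\ell_k(y-x)^2>1$ on $C\cap\partial B$. Compose this sum with a smooth $\beta\ge0$ that is supported in $(-1,1)$ and has $\beta(0)=1$, and extend by zero outside $B$. The result is smooth near $C$. Finitely many such functions have a positive sum on $C$, and we divide by this sum.
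\end{proof}

\subsection{Lie Algebras}
The first part of the following lemma answers Question~6.1 in \cite{ESW} for Lie algebras.

\begin{lemma}\label{scale}
A locally convex Lie algebra $\g$ is asymptotic estimate if and only if its topology is generated by seminorms with $\mathsf p([x,y])\le\mathsf p(x)\mathsf p(y)$. If, in addition, $\g$ is a power series space, then $\g$ has a scale.
\end{lemma}
\begin{proof}
Such seminorms clearly yield asymptotic estimates. Conversely, let $\mathsf v\le\mathsf w$ be as in the definition. Let $Q$ be the absolutely convex hull of all Lie monomials, of any degree $k\ge1$ and any bracketing, whose entries fulfill $\mathsf w\le1/2$. By the Jacobi identity, such a monomial is a signed sum of at most $2^{k-1}$ right-nested ones. Hence, $\mathsf v\le1$ holds on $Q$. Since $[Q,Q]\subseteq Q$, the Minkowski functional $\mathsf p$ of $Q$ is submultiplicative, with $\mathsf v\le\mathsf p\le2\mathsf w$.

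For a power series space, we can thus find Banach Lie algebra completions $\bb_n$ and numbers $r_0'<r_1<r_1'<r_2<\dots\to R$, such that $\id_\g$ extends to maps
\[
\bb_1\to E_{r_0'}\qquad\text{and}\qquad\bb_{n+1}\to E_{r_n'}\to E_{r_n}\to\bb_n.
\]
Set $\g_n:=\bb_n/\ker(\bb_n\to\bb_1)$. As $E_{r_n'}\to E_{r_0'}$ is injective, $\bb_{n+1}\to E_{r_n'}$ factors over $\g_{n+1}$. The $\g_n$ thus define the topology of $\g$, and the inclusion $\g_{n+1}\to\g_n$ factors over the compact map $E_{r_n'}\to E_{r_n}$.
\end{proof}

\subsection{Chains of Banach Lie Groups}\label{chains}
Until the end of Sect.~\ref{chart}, we work in the situation of Theorem~\ref{hilbert}, and identify $\g$ with $\Lambda_R(\alpha)$. The group $G$ is separable and completely metrizable. It contains $\exp(\g)$, hence is dense in each $G_n$.

We are free to pass to a subsequence of the levels, and to enlarge the norms by constant factors. We can thus assume the following continuous inclusions:
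\begin{itemize}
\item For $R=\infty$, there are $0<r_1<r_2<\dots$ with
\begin{equation}\label{gapinf}
\g_1\subseteq E_0,\qquad\g_{n+1}\subseteq E_{(\kappa+2)r_n}\subseteq E_{r_n}\subseteq\g_n.
\end{equation}
\item For $R=0$, we write $E^s:=E_{-s}$, and there are $s_0>s_1>\dots>0$ with
\begin{equation}\label{gapfin}
\g_1\subseteq E^{s_0},\qquad\g_{n+1}\subseteq E^{s_n/\kappa^2}\subseteq E^{3s_n}\subseteq\g_n.
\end{equation}
\end{itemize}
Fix a universal constant $0<\delta<1/400$ such that, for each submultiplicative norm, the BCDH product fulfills
\begin{equation}\label{bch}
\tfrac12\|y-x\|\le\|(-x)*y\|\le2\|y-x\|\qquad\text{for}\quad\|x\|,\|y\|\le100\delta.
\end{equation}
Let $W_n$ be the open unit ball in $\g_n$. We arrange that the norms are submultiplicative with $\|\cdot\|_n\le\delta\|\cdot\|_{n+1}$, and that $\exp$ is injective on $W_1$. Then, $\exp$ maps each $W_n$ diffeomorphically onto an open set $V_n\subseteq G_n$. Let $\log\colon V_1\to W_1$ be the inverse. We set $|g|_n:=\|\log g\|_n$ for $g\in V_n$, and $|g|_n:=\infty$ otherwise. By \eqref{bch},
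\begin{equation}\label{triangle}
|gg'|_n\le2(|g|_n+|g'|_n)\qquad\text{for}\quad|g|_n,|g'|_n\le100\delta.
\end{equation}
Observe that $\log$ need not map $G\cap V_1$ into $\g$.

A diffeomorphism $u$ between open subsets of $G_1$ is called \emph{admissible} if $g\mapsto u(g)g^{-1}$ takes values in $G$, and is smooth from level $1$ into each $G_n$. For $\g_1$, we require the same of $u-\id$. Admissible diffeomorphisms are closed under composition and inversion, and restrict to diffeomorphisms at every level. If $\xi$ is a smooth map from an open subset of $G_1$ to a finite-dimensional subspace of $\g$, then the flow $u_t$ of the vector field $g\mapsto\xi(g)\cdot g$ is admissible. Indeed, $u_t(g)g^{-1}$ is the product integral of $s\mapsto\xi(u_s(g))$ over $[0,t]$, which can be taken in any $G_n$.

\section{Preliminary Results}\label{results}
\subsection{Moving Compact Sets}
Admissible diffeomorphisms can follow arbitrary homotopies, at several levels at once.

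\begin{proposition}\label{move}
Let $C=C^1\supseteq\dots\supseteq C^N$, with $C^m$ compact in $G_m$. Let $c\colon[0,1]\times C\to G$ be continuous with $c_0=e$. Then, there exist admissible diffeomorphisms $u$, defined near $C$, such that $u(x)$ is as close as we please to $c_1(x)x$ in $G_m$, uniformly in $x\in C^m$, for all $m\le N$.
\end{proposition}

\noindent The proof uses a general position statement.

\begin{lemma}\label{separate}
Let $Q=Q^{-1}\subseteq G_N$ be compact, and let $\mathcal R\subseteq C\times C$ be compact and disjoint from the diagonal. Then, there exist admissible $\sigma$, defined near $C$ and arbitrarily close to the identity on each $C^m$ in $G_m$, with $\sigma(x')\sigma(x)^{-1}\notin Q$ for all $(x,x')\in\mathcal R$.
\end{lemma}
\begin{proof}
Call a pair \emph{separated} if $\sigma(x')\sigma(x)^{-1}\notin Q$. This condition is symmetric and open. On a compact set of pairs, it survives each change of $\sigma$ that is uniformly small in $G_1$.

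We start with $\sigma=\id$ and $C^{N+1}:=\emptyset$, and descend in $m$. Assume that all pairs in $\mathcal R\cap(C^{m+1})^2$ are separated. The unseparated pairs in $\mathcal R\cap(C^m)^2$ form a compact set that misses both the diagonal and $(C^{m+1})^2$. Cover it by the relative interiors of finitely many rectangles $S\times S'$, where $S,S'\subseteq C^m$ are compact and disjoint, and one of them misses $C^{m+1}$. The remaining pairs in $\mathcal R\cap(C^m)^2$ form a compact set of separated pairs.

Consider one rectangle, say with $S'\cap C^{m+1}=\emptyset$. Lemma~\ref{select}, followed by a cutoff on $\mathbb R$, provides a smooth $0\le\chi\le1$ near $\sigma(C)$ that equals $1$ near $\sigma(S')$ and $0$ near $\sigma(S\cup C^{m+1})$. The set $Q\,\sigma(S)\,\sigma(S')^{-1}$ is compact in the infinite-dimensional group $G_m$, hence nowhere dense. There thus exist $w\in\g$, arbitrarily small in $\g_m$, with $\exp w$ outside of it. Compose $\sigma$ with the time-one flow of $g\mapsto\chi(g)w\cdot g$. For small $w$, this flow fixes $\sigma(S\cup C^{m+1})$, multiplies $\sigma(S')$ by $\exp w$, and multiplies each other point by some $\exp(tw)$ with $0\le t\le1$. The rectangle is then separated, and the change is as small as required. We treat the rectangles one after another.
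\end{proof}

\begin{proof}[Proof of Proposition~\ref{move}]
Subdivide $[0,1]$, take logarithms of the increments of $c$ in $\g_N$, and approximate them by Lemma~\ref{select}. This exhibits $c_1$ as a uniform limit in $G_N$ of products $\exp(F_L)\cdots\exp(F_1)$ with continuous $F_l\colon C\to\g$. It suffices to treat one factor $\exp F$, as we can then proceed with the sets $u(C^m)$ and the maps $F_l\circ u^{-1}$.

Let $\Lambda\subseteq\g$ be the compact convex hull of $F(C)\cup\{0\}$. Let $Q_0$ be the closure in $G_N$ of the set of all $\Evol(\phi)(t)$, with $\phi\in C^0([0,1],\Lambda)$ and $t\in[0,1]$. This set is compact (cf.\ \cite{BMS}). Indeed, over an interval of length at most $1/L$, the product integral equals $\exp(\int\phi+O(L^{-2}))$. Hence, $Q_0$ lies within $O(1/L)$ of the compact set $\exp(\Lambda/L)^L$.

Given $\eta>0$, apply Lemma~\ref{separate} to $Q:=Q_0^{-1}Q_0$ and $\mathcal R:=\{(x,x')\mid\|F(x)-F(x')\|_N\ge\eta\}$. For $z$ in the compact set $Z:=Q_0\,\sigma(C)\subseteq G_1$, put
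\[
A(z):=\{w\in\Lambda\mid\|w-F(x)\|_N<\eta\ \text{ for all $x\in C$ with }z\in Q_0\,\sigma(x)\}.
\]
By the choice of $\sigma$, $A(z)$ contains $F(x)$ for each such $x$. The openness condition in Lemma~\ref{select} holds by compactness. We obtain a smooth $\Lambda$-valued $\xi$ near $Z$ with
\[
\|\xi(q\,\sigma(x))-F(x)\|_N<\eta\qquad\forall\,q\in Q_0,\ x\in C.
\]
The integral curve of $g\mapsto\xi(g)\cdot g$ through $\sigma(x)$ stays in $Q_0\,\sigma(x)$ for $t\le1$, hence exists on $[0,1]$. It ends at $\evol(\phi_x)\sigma(x)$ for a curve with $\|\phi_x(t)-F(x)\|_N<\eta$. For small $\eta$, we can thus take for $u$ the composition of $\sigma$ with the time-one flow.
\end{proof}

\subsection{An Approximation Result}
A map defined on an open subset of $\g_1$ is called \emph{$n$-smooth at} $x\in\g_n$ if, for each $m\le n$, it restricts to a smooth map from a neighbourhood of $x$ in $\g_m$ to $\g_m$. For compact $X\subseteq\g_{n+3}$, we set
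\[
\|F\|_{X,n,k}:=\sup\{\|\dd^jF(x)(y_1,\dots,y_j)\|_n\mid 0\le j\le k,\ x\in X,\ y_1,\dots,y_j\in W_{n+3}\}.
\]
The next proposition is the only place where the power series structure is used.

\begin{proposition}\label{runge}
Let $\Phi$ be a diffeomorphism between open subsets of $\g_1$, with inverse $\Psi$. Let finitely many sets $X_\nu\subseteq\dom\Phi$ and $Z_\mu\subseteq\dom\Psi$ and integers $m_\nu,n_\mu\ge1$ be given, such that:
\begin{itemize}
\item $X_\nu$ is compact in $\g_{m_\nu+3}$, and $\Phi$ is $(m_\nu+3)$-smooth along $X_\nu$.
\item $Z_\mu$ is compact in $\g_{n_\mu+3}$, $\Psi$ is $(n_\mu+3)$-smooth along $Z_\mu$, and so is $\Phi$ along $\Psi(Z_\mu)$.
\end{itemize}
Then, for each $k$ and $\eta>0$, there is an admissible $v$ with $X_\nu\subseteq\dom v$, $Z_\mu\subseteq\im v$, and
\[
\|v-\Phi\|_{X_\nu,m_\nu,k}<\eta,\qquad\|v^{-1}-\Psi\|_{Z_\mu,n_\mu,k}<\eta\qquad\forall\,\nu,\mu.
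\]
\end{proposition}
\begin{proof}
The case $R=0$ is treated in Appendix~\ref{finite}, so let $R=\infty$. Let $P_N$ be the projection onto the first $N$ coordinates. Let $T_N$ send the $j$-th basis vector to the $(N+j)$-th for $j\le N$, and let $S_N$ do the reverse; both vanish on all other basis vectors. Define
\[
v_N(x):=z+T_N(x-\Psi(z))+(1-P_{2N})x\qquad\text{with}\qquad z:=P_N\Phi(P_Nx)+S_Nx,
\]
on the open set where $P_Nx\in\dom\Phi$ and $z\in\dom\Psi$. We have $P_Nv_N(x)=z$ and $S_Nv_N(x)=P_N(x-\Psi(z))$. It follows that the same formula with $\Phi$ and $\Psi$ interchanged defines an inverse. As only finitely many coordinates are changed, $v_N$ is admissible.

Fix $X=X_\nu$ and $n=m_\nu$, and set $\varepsilon_N:=\e^{-(\kappa+1)r_n\alpha_N}$. By \eqref{gapinf}:
\begin{itemize}
\item $1-P_N$ has norm $O(\varepsilon_N)$ as a map $\g_{n+2}\to\g_{n+1}$, and as a map $\g_{n+1}\to\g_n$.
\item $S_N\colon\g_{n+1}\to\g_n$ has norm $O(\varepsilon_N)$.
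\item $T_N\colon\g_1\to\g_n$ has norm $O(\e^{\kappa r_n\alpha_N})$.
\end{itemize}
Since $\Phi$ is smooth at level $n+1$ near $X$, the identity
\[
z-\Phi=P_N(\Phi\circ P_N-\Phi)-(1-P_N)\Phi+S_N
\]
gives $\|z-\Phi\|_{X,n,k}=O(\varepsilon_N)$. In particular, $X\subseteq\dom v_N$ for large $N$. Since $\Psi$ is smooth at level $1$, the map $\id-\Psi\circ z=\Psi\circ\Phi-\Psi\circ z$ and its derivatives up to order $k$ are $O(\varepsilon_N)$ along $X$, as maps from $\g_{n+3}$ to $\g_1$. Consequently, $\|v_N-\Phi\|_{X,n,k}=O(\e^{-r_n\alpha_N})$. The estimate for $v_N^{-1}$ follows by symmetry.
\end{proof}

\section{The Lie Group Structure}\label{chart}
We discuss two applications of Theorem~\ref{hilbert} before we turn to its proof.

\subsection{Some Consequences}
\begin{corollary}\label{stable}
In the situation of Theorem~\ref{hilbert}, assume that almost all inclusions $G_{n+1}\to G_n$ are weak homotopy equivalences. Then, $G$ is a $C^0$-regular Lie group with Lie algebra $\g$.
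\end{corollary}
\begin{proof}
Dropping levels, we can assume by \cite{PAL} that all inclusions are homotopy equivalences. Let $U:=G\cap V_1$ and $\gamma_1(t,g):=\exp(t\log g)$. Assume that $\gamma_n\colon[0,1]\times U\to G_n$ is continuous and joins $e$ to $g$. Relative to $\{0,1\}\times U$, it is homotopic to a continuous map $\gamma'$ into $G_{n+1}$. Thus, $z:=\gamma'^{-1}\gamma_n$ is a null-homotopic map from $U$ to the Banach Lie group $\Omega G_n$ of based loops.

Cut a null-homotopy into steps whose length depends continuously on $g\in U$. This writes $z$ as a locally finite product $\prod_i\exp F_i$, with continuous maps $F_i$ into the Lie algebra of $\Omega G_n$. The Lie algebra of $\Omega G_{n+1}$ is dense therein. By partitions of unity, we approximate the $F_i$ by a locally finite family with values in this dense subspace, and obtain $z'\colon U\to\Omega G_{n+1}$. We do this so closely that $\gamma_{n+1}:=\gamma'z'$ is $2^{-n}$-close to $\gamma_n$ w.r.t.\ fixed complete metrics on $G_1,\dots,G_n$. Then, $\lim_n\gamma_n$ contracts $U$ in $G$.
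\end{proof}

\begin{example}[The Holomorphic Quantum Torus]
Let $A$ be the universal $C^*$-algebra of two unitaries with $uv=qvu$, where $|q|=1$ and $q\ne1$. Let $A_n$ be the Banach algebra of elements whose orbit maps under the torus action extend continuously to $\mathbb R^2+i[-n,n]^2$, holomorphically in the interior. Their intersection
\[
\textstyle A_\infty=\big\{\sum a_{jk}u^jv^k\ \big|\ \sum|a_{jk}|\,\e^{n(|j|+|k|)}<\infty\ \ \forall\,n\big\}
\]
is isomorphic to $\Lambda_\infty(\sqrt j\,)$, and the $A_n$ form a scale of it. By Bost's Oka principle (\cite{BOST}, see also \cite[Sect.~6.4]{GJV}), each inclusion $A_n^\times\to A^\times$ is a homotopy equivalence. Corollary~\ref{stable}, applied to the identity components, shows that $A_\infty^\times$ is a regular Lie group.

This group is not open in $A_\infty$, because it does not contain $1-\varepsilon u$ for $\varepsilon\ne0$. It is not locally exponential either. The left trivialized differential of $\exp$ at $\varepsilon u$ preserves the degree in $v$, and multiplies the elements $f(u)v$ by an entire function of $u$ with zeros in $\CC^\times$. It is thus not surjective.
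\end{example}

\subsection{Approximate Retractions}
Every Lie group is locally contractible. Assume conversely that $G$ is locally contractible. Replacing a contraction $H_t(g)$ by $H_t(e)^{-1}H_t(g)$, we can assume that it fixes $e$. After a further passage to a subsequence and rescaling, we thus have a continuous $H\colon[0,1]\times(G\cap V_1)\to G$ with
\begin{equation}\label{contr}
H_0=\id,\qquad H_1=e,\qquad H_t(e)=e,\qquad|H_t(g)|_n\le\delta\quad\forall\,g\in G\cap V_{n+1},\ n\ge1.
\end{equation}
We set $U:=G\cap V_7$ and $U':=\g\cap W_7$. For $m,\varrho\in\mathbb N_{\geq 1}$, the closure of $W_7\cap\varrho W_{m+6}$ in $\g_{m+5}$ is compact. We enumerate these sets as $B_0,B_1,\dots$, and write $m_j$ for the number $m$ that belongs to $B_j$. We let $B_0$ correspond to $m=\varrho=1$, so that it contains $W_7$ and all the $B_j$. The next lemma provides a similar family in the group.

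\begin{lemma}\label{retract}
There are integers $n_i\ge1$ and compact sets $K_i\subseteq G_{n_i+4}$ for $i\ge0$, such that:
\begin{itemize}
\item[\rm1)] $K_0=\exp(B_0)$ with $n_0=1$, $K_1=\{e\}$ with $n_1=7$, and $K_i\subseteq K_0$ for all $i$.
\item[\rm2)] For each $g\in U$ and $n\ge1$, some $K_i$ with $n_i=n$ contains a neighbourhood of $g$ in some $G_q$ with $q>n+4$.
\item[\rm3)] For each $k$, there is a continuous $\rho\colon G_1\to G$ with $|g^{-1}\rho(g)|_{n_i+4}\le38\delta$ for all $g\in K_i$ and $i\le k$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $l_i:=n_i+4$. Along with $K_i$, we choose $g_i\in U$ and a set $O_i\supseteq K_i$ that is open in some $G_{q_i}$, such that
\[
|g_i^{-1}g|_{l_i}\le\delta\quad\forall\,g\in O_i,\qquad\quad|H_t(g_i)^{-1}H_t(g)|_{l_i}\le\delta\quad\forall\,g\in O_i\cap G,\ t\in[0,1].
\]
For $i=0,1$, take $g_i=e$ and $O_i=V_{l_i+1}$. For any $g\in U$ and $n\geq 1$, continuity of $H$ provides such a neighbourhood $O\subseteq V_7$ of $g$ in some $G_q$ with $q\ge n+6$. It contains a compact subset of $G_q$ which in turn contains a neighbourhood of $g$ in $G_{q+1}$. Since $U$ is Lindel\"of, countably many of these sets suffice for 2).

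To prove 3), let $\gamma_i(t):=H_{1-t}(g_i)$, which joins $e$ to $g_i$. If $K_i$ meets $K_j$, then $O_i\cap O_j$ contains a point of $G$, by density. Hence, \eqref{triangle} gives
\begin{equation}\label{close}
|\gamma_j(t)^{-1}\gamma_i(t)|_{\min(l_i,l_j)}\le4\delta\qquad\text{if}\quad K_i\cap K_j\ne\emptyset.
\end{equation}
Choose $0=t_0<\dots<t_L=1$ with $|\gamma_i(t_\ell)^{-1}\gamma_i(t_{\ell+1})|_{l_i}\le\delta$ for $i\le k$. Starting with $p_0:=e$, we construct continuous maps $p_\ell\colon G_1\to G$ with
\[
|\gamma_i(t_\ell)^{-1}p_\ell(g)|_{l_i}\le18\delta\qquad\forall\,g\in K_i,\ i\le k.
\]
Given $p_\ell$, the map $z_i(g):=\log(p_\ell(g)^{-1}\gamma_i(t_{\ell+1}))$ is continuous from $K_i$ to $\g_{l_i}$, with norm at most $38\delta$. By \eqref{bch} and \eqref{close}, we have $\|z_i-z_j\|_{\min(l_i,l_j)}\le8\delta$ on $K_i\cap K_j$. For $g\in K_0$, the convex set
\[
A(g):=\{w\in\g\mid\|w-z_i(g)\|_{l_i}<9\delta\ \text{ for all $i\le k$ with }g\in K_i\}
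\]
is thus non-empty: approximate $z_i(g)$ for the largest $l_i$ that occurs. Let $F$ be a selection as in Lemma~\ref{select}, with its coefficients extended continuously from $K_0$ to $G_1$. By \eqref{bch}, $p_{\ell+1}:=p_\ell\exp F$ is as required. Finally, $\rho:=p_L$ fulfills 3) by \eqref{triangle}.
\end{proof}

\subsection{The Proof of Theorem~\ref{hilbert}}
Let $a$ and $b$ be admissible diffeomorphisms in $G_1$ and $\g_1$, respectively. We consider the following mutually inverse maps on their natural domains, with $\exp$ restricted to $W_1$:
\[
f:=b^{-1}\circ\log\circ\,a\qquad\text{and}\qquad h:=a^{-1}\circ\exp\circ\,b.
\]
We call $(a,b)$ a \emph{$k$-pair} if $K_0\subseteq\dom f$, $B_0\subseteq\dom h$, and
\[
\|b\|_1<100\delta\ \text{ on }B_0,\qquad\quad|a|_{n_i+3}<100\delta\ \text{ on }K_i\ \text{ for }i\le k.
\]
Then, $h$ is smooth at every level, and $f$ is smooth at level $n_i+3$ near $K_i$ for $i\le k$. The identities form a $1$-pair. In the following, $T^\ell$ denotes the iterated tangent functor.

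\begin{lemma}\label{step}
For each $k$-pair $(a,b)$, there exist $(k+1)$-pairs $(a',b')$ whose maps $f',h'$ approximate $f,h$ in the following sense. For $i,j,\ell\le k$, and to any prescribed accuracy,
\begin{itemize}
\item $T^\ell f'$ is uniformly close to $T^\ell f$ in $T^\ell\g_{n_i}$, on a given compact subset of $T^\ell G_{n_i+3}$ over $K_i$;
\item $T^\ell h'$ is uniformly close to $T^\ell h$ in $T^\ell G_{m_j}$, on a given compact subset of $T^\ell\g_{m_j+3}$ over $B_j$.
\end{itemize}
\end{lemma}
\begin{proof}
For $j\le k$, the set $D_j:=\exp(b(B_j))$ is compact in $G_{m_j+4}$. Let $C:=a(K_0)\cup D_0\subseteq\im a$, and observe that $|x|_1<100\delta$ holds on $C$. The proof has three steps.

\smallskip\noindent\textbf{1)} We construct a continuous $r\colon C\to G$ with
\begin{equation}\label{rr}
|x^{-1}r(x)|_{n_i+3}\le84\delta\ \text{ on }a(K_i),\qquad|x^{-1}r(x)|_{m_j+3}\le84\delta\ \text{ on }D_j
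\end{equation}
for $i\le k+1$ and $j\le k$. Let $\rho$ be as in Lemma~\ref{retract} for $k+1$, and set $r_0(x):=xg^{-1}\rho(g)$ for $x=a(g)\in C$. Since $a$ is admissible, $r_0$ maps continuously to $G$. Next, Lemma~\ref{select} yields a continuous $F\colon C\to\g$ that is as close as we please to $\log$ on each $D_j$, in $\g_{m_j+4}$. With $r_1:=\exp F$, we thus have
\[
|x^{-1}r_0(x)|_{n_i+4}\le38\delta\ \text{ on }a(K_i),\qquad|x^{-1}r_1(x)|_{m_j+4}\le\delta\ \text{ on }D_j.
\]
Let $d:=r_1^{-1}r_0$. On $a(K_i)\cap D_j$, we have $|d|_{\min(n_i,m_j)+4}\le78\delta<1$. The closed sets
\[
\textstyle S_0:=\bigcup_i\{x\in a(K_i)\mid d(x)\notin V_{n_i+4}\},\qquad S_1:=\bigcup_j\{x\in D_j\mid d(x)\notin V_{m_j+4}\}
\]
are therefore disjoint, and $d$ maps the rest of $C$ into $G\cap V_1$. Let $\chi\colon C\to[0,1]$ be continuous, and equal to $0$ near $S_0$ and to $1$ near $S_1$. We define
\[
r(x):=r_1(x)\,H_{\chi(x)}(d(x)),
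\]
which is to be read as $r_0(x)$ on $S_0$, and as $r_1(x)$ on $S_1$. For $x\in a(K_i)$, either $r(x)=r_0(x)$, or $d(x)\in V_{n_i+4}$. In the second case, \eqref{contr} gives $|r_0^{-1}r|_{n_i+3}=|d^{-1}H_\chi(d)|_{n_i+3}\le4\delta$ at $x$. For $x\in D_j$, we likewise obtain $|r_1^{-1}r|_{m_j+3}\le\delta$. Now, \eqref{rr} follows from \eqref{triangle}.

\smallskip\noindent\textbf{2)} By \eqref{rr} and \eqref{triangle}, we have $r(C)\subseteq G\cap V_1$. We can thus apply Proposition~\ref{move} to $c_t(x):=H_t(r(x))\,r(x)^{-1}$. For $C^m$, we take the union of the $a(K_i)$ with $n_i+3\ge m$ and the $D_j$ with $m_j+3\ge m$. Since $c_1(x)x=r(x)^{-1}x$, we obtain an admissible $u$ with
\begin{equation}\label{uu}
|u|_{n_i+3}<100\delta\ \text{ on }a(K_i),\qquad|u|_{m_j+3}<100\delta\ \text{ on }D_j
\end{equation}
for $i\le k+1$ and $j\le k$.

\smallskip\noindent\textbf{3)} Let $\Phi:=\log\circ\,u\circ\exp$, a diffeomorphism between open subsets of $W_1$, and let $\Psi$ be its inverse. For $i,j\le k$, set $X_j:=b(B_j)$ and $Z_i:=\log(u(a(K_i)))$. The maps $u^{\pm1}$ and $\exp$ are smooth at every level, and $\log$ is smooth at level $n$ on $V_n$. Hence, \eqref{uu} and $a(K_i)\subseteq V_{n_i+3}$ show that the hypotheses of Proposition~\ref{runge} are met. With $v$ as there, we define $a':=u\circ a$ and $b':=v\circ b$. Near the sets in question,
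\begin{align*}
f&=b^{-1}\circ\Psi\circ(\log\circ\,u\circ a),&f'&=b^{-1}\circ v^{-1}\circ(\log\circ\,u\circ a),\\
h&=(a^{-1}\circ u^{-1}\circ\exp)\circ\Phi\circ b,&h'&=(a^{-1}\circ u^{-1}\circ\exp)\circ v\circ b.
\end{align*}
The outer maps are smooth at every level, and the inner ones at the levels $n_i+3$ and $m_j+3$. None of them depends on $v$. For small $\eta$, the chain rule thus yields the asserted approximation. The approximation on $Z_0$ and $X_0$, together with \eqref{uu}, also shows that $(a',b')$ is a $(k+1)$-pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hilbert}]
Trivialize the iterated tangent bundles, and fix complete metrics on them (the norm metrics for the $\g_n$). By Lemma~\ref{step}, there are $k$-pairs with maps $f_k,h_k$, starting with the identities, for which the following holds. For $i,j,\ell\le k$, the passage from $k$ to $k+1$ changes $T^\ell f_k$ and $T^\ell h_k$ by less than $2^{-k}\delta$, at the levels $n_i$ and $m_j$, on the relatively compact sets
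\[
K_i\times(kW_{n_i+4})^{2^\ell-1}\qquad\text{and}\qquad B_j\times(kW_{m_j+4})^{2^\ell-1},
\]
respectively. In particular, $f_k\to f$ uniformly on $K_0$ and $h_k\to h$ uniformly on $B_0$, at level $1$, with continuous limits.

Call a map between open subsets of $G$, $\g$, or their finite products \emph{pro-smooth} if, for each point and each $n$, it agrees near this point with a smooth map from an open subset of some level $q$ to level $n$. Such maps are continuous, and closed under composition. Between open subsets of powers of $\g$, they are smooth.

Given $g\in U$ and $n\geq 1$, let $O\subseteq K_i$ be an open neighbourhood of $g$ in $G_q$, as in Lemma~\ref{retract}.2). For $k\ge i$, the maps $f_k\colon O\to\g_n$ are smooth, and each $T^\ell f_k$ converges uniformly on compact sets. Hence, $f\colon O\to\g_n$ is smooth. This shows that $f$ restricts to a pro-smooth map $U\to\g$, and that $f_k(g)\to f(g)$ holds at every level. In the same way, $h\colon U'\to G$ is pro-smooth.

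If $g\in U$ and $f(g)\in U'$, then $f_k(g)\in W_7\subseteq B_0$ holds for large $k$, so that
\[
g=h_k(f_k(g))\to h(f(g)).
\]
Since $V_7\subseteq K_0$, we likewise have $f(h(y))=y$ if $y\in U'$ and $h(y)\in U$. Consequently, $f$ and $h$ are mutually inverse between the open sets $U\cap f^{-1}(U')$ and $U'\cap h^{-1}(U)$. The first set contains $e$, because $f_1(e)=0$, $K_1=\{e\}$, and $n_1=7$ give $\|f(e)\|_7\le\delta$.

The group operations are pro-smooth. The charts $g\mapsto f(gg_0^{-1})$ for $g_0\in G$ thus turn $G$ into a Lie group modeled over $\g$. As $f$ and $h$ are pro-smooth, a map into $G$ is of class $C^k$ if and only if it is so into each $G_n$. The differentials of the inclusions combine to a continuous homomorphism from the Lie algebra of $G$ to $\g$. This homomorphism is injective because $f$ is pro-smooth, and the differential at $0$ of the smooth map $\exp\colon\g\to G$ is a right inverse. It is thus an isomorphism.

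Finally, for $\phi\in C^0([0,1],\g)$, the curves $\Evol(\phi)$ in the groups $G_n$ coincide. They define a $C^1$-curve in $G$, whose endpoint depends smoothly on $\phi$ at each level. Hence, $G$ is $C^0$-regular.
\end{proof}

\section{Lie's Third Theorem}\label{third}
In Theorem~\ref{lie3}, c)$\,\Rightarrow\,$b) is trivial, and b)$\,\Rightarrow\,$a) is Theorem~\ref{hilbert}. The universal cover of the identity component of a regular Lie group is regular. It thus remains to show the following.

\begin{proposition}\label{necessary}
Let $\mathsf G$ be a $1$-connected regular Lie group whose Lie algebra $\g$ has a scale. Then, for all sufficiently large $m$, $\g_m$ is enlargeable and $\mathsf G\cong\Gamma_m$ as topological groups.
\end{proposition}

\subsection{The Lax Equation and Homotopies}
Let $\bb$ be a Banach Lie algebra, or $\bb=\g$. For $\phi\in C^0([0,1],\bb)$, let $A_\phi(t)$ be the solution operator of the Lax equation $\dot\alpha=[\phi,\alpha]$. We define the continuous map
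\[
\textstyle\omega(\phi,\psi):=\int_0^1A_\phi(1)A_\phi(t)^{-1}\psi(t)\,\dd t.
\]
We write $\phi_0\sim\phi_1$ if there is a $C^1$-family $\phi_s$ with $\omega(\phi_s,\partial_s\phi_s)=0$, and identify elements of $\bb$ with constant curves. We need three known facts:
\begin{itemize}
\item[(i)] The right logarithmic derivative of $s\mapsto\evol(\phi_s)$ is $\omega(\phi_s,\partial_s\phi_s)$. This holds in $C^0$-regular Lie groups \cite[Proposition~D]{LAX}, and for small curves in the local BCDH group of a Banach Lie algebra. In a $1$-connected Banach Lie group, $\phi_0\sim\phi_1$ is therefore equivalent to $\evol(\phi_0)=\evol(\phi_1)$.
\item[(ii)] A Banach Lie algebra $\bb$ is enlargeable if no small constant $y\ne0$ fulfills $y\sim0$. This is the path group construction \cite{SW}, \cite[Sect.~1.14]{DK}. Indeed, $P=C^0([0,1],\bb)$ is a Banach Lie group under $\phi\star\psi=\phi+A_\phi\psi$, the form $\omega$ is right invariant, and $\omega(0,\cdot)$ is a Lie algebra homomorphism onto $\bb$. The class $N$ of $0$ is the normal integral subgroup of its kernel, which is complemented by the constants. The hypothesis makes $N$ a split Lie subgroup, and $P/N$ has Lie algebra $\bb$.
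\item[(iii)] A regular Lie group with sequentially complete asymptotic estimate Lie algebra is $C^0$-regular. This is the corollary to Theorem~2 in \cite[Sect.~5]{LAX}, which builds on \cite{AEH}. It applies to $\mathsf G$.
\end{itemize}

\begin{lemma}\label{lift}
Let $\phi\in C^0([0,1],\g)$ and $y\in\g_m$ fulfill $\phi\sim y$ in $\g_m$, and let $\g\ni y_k\to y$ in $\g_m$. Then, there are $\psi_k\in C^0([0,1],\g)$ that tend to $0$ uniformly in $\g_m$, with $\evol(\phi)=\evol(\psi_k)\exp(y_k)$ in $\mathsf G$.
\end{lemma}
\begin{proof}
By density, the family from $y$ to $\phi$ is a limit in $C^1([0,1],C^0([0,1],\g_m))$ of $\g$-valued $C^1$-families $\phi^k_s$ from $y_k$ to $\phi$. By (i), we can take $\psi_k(s):=\omega(\phi^k_s,\partial_s\phi^k_s)$.
\end{proof}

\subsection{The Proof of Proposition~\ref{necessary}}
We take the norms increasing and submultiplicative. Let $\Xi\colon\mathcal U\to\mathcal V\subseteq\g$ be a chart of $\mathsf G$ with $\Xi(e)=0$ and $\mathcal V$ convex, and let $\theta_x\colon\g\to\g$ be the right Maurer-Cartan form in this chart. Shrinking $\mathcal V$, we find $p$ and $c\ge1$ such that, for all large $m$,
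\begin{equation}\label{mc}
\|\theta_xw\|_1\le c\|w\|_p,\qquad\|\theta_x^{-1}w\|_p\le c\|w\|_m\qquad\forall\,x\in\mathcal V,\ w\in\g.
\end{equation}
By (iii), for all large $m$ there is $\varepsilon>0$ with $\Evol(\psi)(t)\Evol(\psi')(t')\in\mathcal U$ for all $t,t'$, whenever $\|\psi\|_m,\|\psi'\|_m<\varepsilon$ holds pointwise. Fix such an $m$. We shrink $\varepsilon$ such that curves bounded by $c^2\varepsilon$ in $\g_1$ have product integrals in the local BCDH group of $\g_1$.

\smallskip\noindent\textbf{Enlargeability.} Let $y\sim0$ in $\g_m$ with $\|y\|_m<\varepsilon$. By Lemma~\ref{lift}, the curves $\Evol(\psi_k)$ and $t\mapsto\exp(-ty_k)$ have the same endpoints, and they lie in $\mathcal U$ for large $k$. Join them by the linear homotopy in the chart. By \eqref{mc}, the logarithmic derivatives $\phi_s$ of the intermediate curves are bounded by $c^2\varepsilon$ in $\g_1$. By (i), they fulfill $\omega(\phi_s,\partial_s\phi_s)=0$, so that their product integrals in the local group of $\g_1$ coincide. Hence, $-y_k$ is the local product integral of $\psi_k$, which tends to $0$ in $\g_1$. We obtain $y=0$, and (ii) shows that $\g_m$ is enlargeable.

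\smallskip\noindent\textbf{The embedding.} Continuous Lie algebra homomorphisms integrate if the source group is $1$-connected and the target is regular \cite[Theorem~8.1]{MIL}. The inclusions $\g\to\g_n$ thus yield a continuous homomorphism $\pi\colon\mathsf G\to\Gamma_m$. Given $l\geq 1$ and $\eta>0$, choose $n\ge m$ and $0<\varepsilon'\le\varepsilon$ with
\[
\|\Xi(\exp y)\|_{l+1}\le\eta\qquad\forall\,y\in\g\ \text{ with }\ \|y\|_n<\varepsilon'.
\]
Assume that $g\in\mathsf G$ fulfills $\pi(g)=\exp y$ for some $y\in\g_n$ with $\|y\|_n<\varepsilon'$, and write $g=\evol(\phi)$. As $G_m$ is $1$-connected, we have $\phi\sim y$ in $\g_m$. Apply Lemma~\ref{lift} with $y_k\to y$ in $\g_n$. This gives $g\in\mathcal U$, and \eqref{mc} gives $\Xi(\exp y_k)\to\Xi(g)$ in $\g_1$. The sequence is eventually bounded by $\eta$ in $\g_{l+1}$, hence converges in $\g_l$ by compactness. We conclude $\|\Xi(g)\|_l\le\eta$. Since $l$ and $\eta$ were arbitrary, $\pi$ is a topological embedding.

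\smallskip\noindent\textbf{Surjectivity.} The image of $\pi$ contains $\exp(\g)$. It is thus dense in each $G_n$, hence in the Polish group $\Gamma_m$. Being locally completely metrizable, it is comeagre. Two cosets of a comeagre subgroup intersect, so that $\pi$ is onto. This proves Proposition~\ref{necessary}, and with it Theorem~\ref{lie3}.\qed

\begin{example}\label{counter}
The Lie algebra $\g=\OO(\CC\setminus\ZZ,\mathfrak{sl}_2(\CC))$ is asymptotic estimate, with trivial center. Subharmonic functions on $\CC\setminus\ZZ$ that are bounded above are constant, so that $\OO(\CC\setminus\ZZ)\cong\OO(\CC)$ holds by \cite{AKT}. Let $A_n$ be the uniform closure of $\OO(\CC\setminus\ZZ)$ on $\{|z|\le n+\frac12,\ \operatorname{dist}(z,\ZZ)\ge\frac1{n+2}\}$. The $\mathfrak{sl}_2(A_n)$ form a scale of enlargeable algebras.

Identify $S^2$ with the set of orthogonal projections $p$ of rank one on $\CC^2$, fix one of them $p_0$, and set
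\[
\sigma_j(p)(z):=(1-\tfrac zjp)(1-\tfrac zjp_0)^{-1}\in\mathrm{SL}_2(\CC)\qquad\text{for}\quad j\ge1.
\]
These spheres lift to each $\Gamma_m$, where they tend to $e$ uniformly as $j\to\infty$. Restricted to a small circle around $z=j$, the sphere $\sigma_j$ is the Bott generator of $\pi_2(C^0(S^1,\mathrm{SL}_2(\CC)))\cong\ZZ$. Hence, no $\Gamma_m$ is locally contractible, and $\g$ is not the Lie algebra of any regular Lie group.
\end{example}

\appendix
\section{Appendix: Proposition~\ref{runge} for Finite Type}\label{finite}
We use \eqref{gapfin}. The spare coordinates now form a complete second copy of the space. They are damped wherever $\Psi$ is smooth only at low levels.

\smallskip\noindent\textbf{The damping.} For $z\in\Phi(X_\nu)$, let $p_\nu(z)\ge1$ be the largest $p\le m_\nu+1$ such that $\Psi$ is $p$-smooth at $z$. This function is lower semicontinuous. By Lemma~\ref{select}, there is a smooth $\epsilon>0$ near $\bigcup_\nu\Phi(X_\nu)\cup\bigcup_\mu Z_\mu\subseteq\g_1$ with
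\[
\epsilon(z)<2s_{n_\mu+2}\ \text{ if }z\in Z_\mu,\qquad\quad\epsilon(z)>s_{p_\nu(z)-1}\ \text{ if }z\in\Phi(X_\nu)\text{ and }p_\nu(z)\le m_\nu.
\]
These conditions are compatible, because $p_\nu(z)\ge n_\mu+3$ holds if both apply. Let $D(z)$ be the diagonal operator with entries $\e^{-\epsilon(z)\alpha_j}$.

\smallskip\noindent\textbf{The splitting.} For $M\ge1$, define a bijection $J_M=(A_M,B_M)$ from sequences to pairs of sequences by
\[
(A_Mx)_j:=x_j\ \ (j\le M),\qquad(A_Mx)_{M+j}:=x_{M+2j},\qquad(B_Mx)_j:=x_{M+2j-1}\qquad(j\ge1),
\]
and write $J_M^{-1}(z,w)=A_M'z+B_M'w$. Stability gives
\[
\alpha_{M+2j}\le\kappa\alpha_{M+j},\qquad\tfrac12(\alpha_M+\alpha_j)\le\alpha_{M+2j-1}\le\kappa^2(\alpha_M+\alpha_j).
\]
For given $n$, put $\sigma:=s_{n+2}<\tau:=s_n$. The maps $A_M-1$ and $A_M'-1$ vanish on the first $M$ basis vectors. With \eqref{gapfin}, we obtain:
\begin{itemize}
\item $A_M\colon\g_{n+3}\to E^\sigma$ and $A_M'\colon E^\tau\to\g_n$ converge in norm to the inclusions.
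\item $B_M\colon\g_{n+3}\to E^\sigma$ has norm $O(\e^{\sigma\alpha_M})$, and $B_M'\colon E^\tau\to E^{2\tau}\subseteq\g_n$ has norm $O(\e^{-\tau\alpha_M})$.
\end{itemize}
Let $\Theta(x,y)=(F(x),T(x)y)$, where $F$ and $T$ are smooth on an $E^\sigma$-neighbourhood of a compact $X\subseteq\g_{n+3}$, with values in $E^\tau$ and $L(E^\sigma,E^\tau)$, respectively. Since $\e^{(\sigma-\tau)\alpha_M}\to0$, the two points imply
\begin{equation}\label{hotel}
\|J_M^{-1}\circ\Theta\circ J_M-F\|_{X,n,k}\to0\qquad\text{as}\quad M\to\infty.
\end{equation}

\smallskip\noindent\textbf{The diffeomorphism.} For $\lambda>0$, define $\Theta_\lambda(x,y):=(z,w)$ by
\begin{equation}\label{forward}
z=\Phi(x)+\lambda y,\qquad w=\lambda^{-1}D(z)(x-\Psi(z)).
\end{equation}
Its inverse is given by
\begin{equation}\label{backward}
x=\Psi(z)+\lambda D(z)^{-1}w,\qquad y=\lambda^{-1}(z-\Phi(x)).
\end{equation}
Replace $\Phi,\Psi$ by $P_N\Phi,P_N\Psi$ in both formulas. They then define mutually inverse diffeomorphisms between open subsets of $(P_N\g)^2$. Let $\Theta_{\lambda,N}$ be the product of the first of them with the identity on the remaining coordinates. The map
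\[
v:=J_M^{-1}\circ\Theta_{\lambda,N}\circ J_M
\]
involves only finitely many coordinates, hence is admissible. We choose first $M$ large, then $\lambda$ small, and then $N$ large.

\smallskip\noindent\textbf{The estimate for $v$.} Let $X=X_\nu$ and $n=m_\nu$. Near each $z_0\in\Phi(X)$, the map $\Psi$ is smooth at level $p:=p_\nu(z_0)\le n+1$, and $z\mapsto D(z)\in L(\g_p,E^{\tau/2})$ is smooth. For $p=n+1$, the latter follows from $\g_{n+1}\subseteq E^{\tau/2}$ and $\epsilon>0$. Otherwise, it follows from $\g_p\subseteq E^{s_{p-1}}$ and $\epsilon>s_{p-1}$. Moreover, $\Phi$ is smooth near $X$ in $\g_{n+2}\supseteq E^\sigma$. We conclude:
\begin{itemize}
\item \eqref{hotel} applies to $\Theta_0(x,y):=\big(\Phi(x),-D(\Phi(x))\,\dd\Psi(\Phi(x))y\big)$.
\item For fixed large $M$, we have $\Theta_\lambda\to\Theta_0$ as $\lambda\to0$, with all derivatives along the compact set $J_M(X)$, as maps from $(E^\sigma)^2$ to $(E^\tau)^2$. Indeed,
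\[
\textstyle w=-D(z)\int_0^1\dd\Psi(\Phi(x)+t\lambda y)\,y\,\dd t
\]
is jointly smooth in $(\lambda,x,y)$.
\item For fixed small $\lambda$, we have $\Theta_{\lambda,N}\to\Theta_\lambda$ in the same sense. Indeed, $P_N$ converges in norm to the inclusions $E^\sigma\to\g_{n+2}$ and $\g_{n+2}\to\g_{n+1}$. Hence, $z_N:=P_N\Phi(P_Nx)+\lambda P_Ny$ converges to $z$ at level $n+1$. The truncated second component is $\lambda^{-1}P_ND(z_N)(x-\Psi(z_N))$, and $P_N$ converges in norm to the inclusion $E^{\tau/2}\to E^\tau$. The untouched coordinates tend to $0$ in $E^\tau$.
\end{itemize}
Together, these points give $X\subseteq\dom v$ and $\|v-\Phi\|_{X,n,k}<\eta$.

\smallskip\noindent\textbf{The estimate for $v^{-1}$.} Let $Z=Z_\mu$ and $n=n_\mu$. Near $Z$, we have $\epsilon<2\sigma$, so that $z\mapsto D(z)^{-1}\in L(E^\sigma,E^{3\sigma})$ is smooth, with $E^{3\sigma}\subseteq\g_{n+2}$. Furthermore, $\Psi$ is smooth at level $n+2$ near $Z$, and $\Phi$ is smooth at level $n+1$ near $\Psi(Z)$. As $\lambda\to0$, the map \eqref{backward} thus converges in the above sense to
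\[
(z,w)\mapsto\big(\Psi(z),-\dd\Phi(\Psi(z))D(z)^{-1}w\big),
\]
to which \eqref{hotel} applies. As $N\to\infty$, the truncation of $x$ in \eqref{backward} converges at level $n+1$, hence that of $y$ converges in $E^\tau$. This gives $Z\subseteq\im v$ and $\|v^{-1}-\Psi\|_{Z,n,k}<\eta$. Since there are only finitely many sets $X_\nu,Z_\mu$, one choice of $M,\lambda,N$ serves for all of them.\qed

\begin{thebibliography}{99}
\bibitem{AKT} A.~Aytuna, J.~Krone, T.~Terzio\u{g}lu: Complemented infinite type power series subspaces of nuclear Fr\'echet spaces. Math.\ Ann.\ 283 (1989).
\bibitem{BMS} J.~M.~Ball, J.~E.~Marsden, M.~Slemrod: Controllability for distributed bilinear systems. SIAM J.\ Control Optim.\ 20 (1982).
\bibitem{BEN} C.~H.~Bennett: Logical reversibility of computation. IBM J.\ Res.\ Develop.\ 17 (1973).
\bibitem{BP} C.~Bessaga, A.~Pe{\l}czy\'nski: Selected Topics in Infinite-Dimensional Topology. PWN, 1975.
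\bibitem{BOST} J.-B.~Bost: Principe d'Oka, $K$-th\'eorie et syst\`emes dynamiques non commutatifs. Invent.\ Math.\ 101 (1990).
\bibitem{DT} T.~Dobrowolski, H.~Toru\'nczyk: Separable complete ANR's admitting a group structure are Hilbert manifolds. Topology Appl.\ 12 (1981).
\bibitem{DK} J.~J.~Duistermaat, J.~A.~C.~Kolk: Lie Groups. Springer, 2000.
\bibitem{ESW} C.~Esposito, P.~Stapor, S.~Waldmann: Convergence of the Gutt star product. arXiv:1509.09160.
\bibitem{EK} W.~T.~van Est, Th.~J.~Korthagen: Non-enlargible Lie algebras. Indag.\ Math.\ 26 (1964).
\bibitem{GN} H.~Gl\"ockner, K.-H.~Neeb: Infinite-Dimensional Lie Groups. arXiv:2602.12362.
\bibitem{GS} H.~Gl\"ockner, A.~Suri: $L^1$-regularity of strong ILB-Lie groups. arXiv:2410.02909.
\bibitem{GJV} M.~P.~Gomez Aparicio, P.~Julg, A.~Valette: The Baum-Connes conjecture: an extended survey. arXiv:1905.10081.
\bibitem{AEH} M.~Hanusch: The Regularity Problem for Lie Groups with Asymptotic Estimate Lie Algebras. arXiv:1804.10956.
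\bibitem{LAX} M.~Hanusch: The Lax Equation and Weak Regularity of Asymptotic Estimate Lie Groups. arXiv:2006.04145.
\bibitem{HN} K.~H.~Hofmann, K.-H.~Neeb: Pro-Lie groups which are infinite-dimensional Lie groups. arXiv:math/0609684.
\bibitem{MIL} J.~Milnor: Remarks on infinite-dimensional Lie groups. In: Relativity, Groups and Topology II, North-Holland, 1984.
\bibitem{NW} K.-H.~Neeb, F.~Wagemann: Lie group structures on groups of smooth and holomorphic maps on non-compact manifolds. arXiv:math/0703460.
\bibitem{OM} H.~Omori: Infinite Dimensional Lie Transformation Groups. Lecture Notes in Math.\ 427, Springer, 1974.
\bibitem{PAL} R.~S.~Palais: Homotopy theory of infinite dimensional manifolds. Topology 5 (1966).
\bibitem{SH} A.~G.~Shaltut: Inverse limits of locally convex Lie groupoids. arXiv:2610.12296.
\bibitem{SW} S.~\'Swierczkowski: The path-functor on Banach Lie algebras. Indag.\ Math.\ 33 (1971).
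\end{thebibliography}
\end{document}
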